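\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ph}{\hat p_n}
\newcommand{\past}[1]{X_{-\infty}^{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{Over-estimation in Context Tree Selection: A Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garivier and Leonardi bounded the probability that the algorithm Context, or penalized maximum likelihood, over-estimates the context tree of a stationary process. Their theorem needs no mixing or non-nullness hypothesis, and its proof rests on self-normalized deviation inequalities obtained by peeling. We give a short proof that needs no such inequality. Once the observed words are numbered in order of appearance, over-estimation forces one of polynomially many likelihood ratios to be large, and Markov's inequality finishes the argument. The resulting bound implies the original one and has a better exponent.
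\end{abstract}

\begin{keyword}
algorithm Context \sep penalized maximum likelihood \sep variable length Markov chains \sep likelihood ratio \sep method of types
\end{keyword}
\maketitle

\section{Introduction}

The context tree of a process records, for each past, how many symbols are needed to predict the next one. There are two standard ways of estimating it. Rissanen's algorithm Context \cite{rissanen} keeps a node when a local likelihood ratio statistic reaches a threshold $\delta$. Penalized maximum likelihood (PML), studied by Csisz\'ar and Talata \cite{ct}, maximizes the log-likelihood over trees at a cost of $\delta$ per leaf.

Either estimator $\hat T$ may \emph{over-estimate} the true tree $T_0$, that is, contain a node that $T_0$ does not have. The finite-sample bounds of \cite{galves,leonardi} for this error assume that the process loses memory fast enough. The main theorem of Garivier and Leonardi \cite{gl} removes all such assumptions: for $n$ observations on an alphabet of size $m$,
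\begin{equation}\label{eq:gl}
\P(\hat T\preceq T_0)\;\ge\;1-e\,(\delta\log n+m^2)\,n^2e^{-\delta/m^2}.
\end{equation}
Their proof splits the statistic into $m^2$ Bernoulli divergences. Each is controlled by cutting the range of a random count into geometric slices and tuning an exponential martingale to every slice. The resulting inequality is then conditioned on the occurrence of a word, so that it can be summed over all words. The later, shorter presentation of that inequality in \cite{garivier} still proceeds by slicing. We know of no proof of \eqref{eq:gl} along other lines.

In this article we dispense with the splitting, the slicing and the conditioning. The statistic at a node is bounded by a log-likelihood ratio, which is specified by a word and a table of $m^2$ counts. We name the word by its rank of first appearance in the sample, which leaves at most $n^2$ names. There are at most $(n+1)^{m^2}$ tables, so the error probability is at most $n^2(n+1)^{m^2}e^{-\delta}$. As a probability never exceeds its own $m^2$-th root, \eqref{eq:gl} follows.

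The ingredients have precedents. Weinberger, Rissanen and Feder \cite{wrf} treat over-estimation of bounded trees by changing the law at one node and counting types; see also \cite{bw}, and \cite{fln} for Markov order estimation. Indexing adaptively created tests by their time of creation is a device of sequential testing, used for instance for online decision trees in \cite[Theorem~A.2]{amv}. Our deterministic Lemma~\ref{lem:node} is essentially the comparison argument of \cite{gl}, and we prove it again. What we add is the observation that these elementary steps give \eqref{eq:gl} in its full generality.

Section~\ref{sec:not} defines the estimators and states the results. Section~\ref{sec:proofs} contains the whole proof of \eqref{eq:gl}, and Section~\ref{sec:disc} comments on it. The appendices are not needed for that proof. Appendix~A recovers two variants of \eqref{eq:gl} mentioned in \cite{gl}, and Appendix~B concerns the other statements of that paper.

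\section{Notations and results}\label{sec:not}

Let $A$ be an alphabet with $m\ge2$ symbols. A \emph{word} is a finite, possibly empty, sequence of symbols. We write $s\preceq w$ if $s$ is a suffix of $w$, and $s\prec w$ if in addition $s\ne w$. A \emph{tree} is a set of words or left-infinite sequences, its \emph{leaves}, none of which is a proper suffix of another. The proper suffixes of the leaves are its \emph{internal nodes}. For trees, $T\preceq T'$ means that each leaf of $T$ is a suffix of a leaf of $T'$.

Let $(X_t)_{t\in\mathbb Z}$ be a stationary process on $A$, and let $\F_t=\sigma(X_i:i\le t)$. We write $p(w)$ for the probability of the word $w$ and $p(a|w)=p(wa)/p(w)$. After discarding a null set, only words of positive probability occur.

Call a word $w$ \emph{sufficient} if $p(w)>0$ and $p(\cdot|v)=p(\cdot|w)$ for all words $v\succeq w$ with $p(v)>0$. Every such $v$ is then sufficient too. Since cylinders generate $\F_{t-1}$, a sufficient word $w$ satisfies
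\begin{equation}\label{eq:suff}
\P(X_t=a\mid\F_{t-1})=p(a|w)\qquad\text{a.s. on }\{w\preceq\past{t-1}\}.
\end{equation}
The \emph{context tree} $T_0$ consists of the sufficient words with no sufficient proper suffix, together with the left-infinite sequences whose finite suffixes all have positive probability and are not sufficient. Thus every past $\past{t-1}$ has a suffix in $T_0$, possibly itself.

Fix integers $1\le d\le n$ and a real $\delta>0$. The sample is $X_{1-d},\dots,X_n$. Put
\[
N_n(w,a)=\#\{1\le t\le n:\ w\preceq\past{t-1},\ X_t=a\},\qquad
N_n(w)=\sum_aN_n(w,a).
\]
Let $\ph(a|w)=N_n(w,a)/N_n(w)$, with the value $1/m$ if $N_n(w)=0$. The set of \emph{observed} words is $\V_n=\{w:N_n(w)\ge1\}$, and
\[
\W_n=\{w\in\V_n:|w|<d\}.
\]
Each of the $n$ pasts has $d$ suffixes of length less than $d$, so $|\W_n|\le nd\le n^2$. Terms with a zero count are omitted from all sums, and $D(\cdot\,;\cdot)$ denotes the Kullback--Leibler divergence.

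\subsection{The algorithm Context}

The gain in log-likelihood obtained by splitting $w$ into its children $bw$, $b\in A$, is
\[
\Delta_n(w)=\sum_{a,b\in A}N_n(bw,a)\log\frac{\ph(a|bw)}{\ph(a|w)} .
\]
It vanishes if $w$ has only one observed child. The internal nodes of the estimator $\hat T_C$ are the suffixes of the words $w\in\W_n$ with $\Delta_n(w)\ge\delta$. Its leaves are the remaining observed words whose proper suffixes are all internal.

\subsection{The penalized maximum likelihood criterion}

A tree $T\subset\V_n$ is \emph{acceptable} if its leaves have length at most $d$ and each past $\past{t-1}$, $1\le t\le n$, has a suffix in $T$. The estimator $\hat T_{PML}$ maximizes
\begin{equation}\label{eq:pml}
\sum_{w\in T}\sum_{a\in A}N_n(w,a)\log\ph(a|w)\;-\;\delta\,|T|
\end{equation}
over acceptable trees. In case of a tie we take a maximizer that is minimal for $\preceq$. The recursion that computes the estimator in \cite{ct,gl} does the same, because it splits a node only for a strict gain.

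\subsection{Results}

Throughout, $\hat T$ is either $\hat T_C$ or $\hat T_{PML}$, and $k$ is any integer such that $|\W_n|\le k$ almost surely. The choices $k=n^2$ and $k=m^d$ are always allowed.

\begin{theorem}\label{th:main}
For every stationary process,
\begin{equation}\label{eq:main}
\P(\hat T\npreceq T_0)\;\le\;k\,(n+1)^{m^2}e^{-\delta}.
\end{equation}
Consequently $\P(\hat T\npreceq T_0)\le 2n^2e^{-\delta/m^2}$, and \eqref{eq:gl} holds.
\end{theorem}

A remark in \cite{gl} adds that the depth may be left unrestricted, and that $n^2$ may be replaced in \eqref{eq:gl} by twice the maximal number of nodes of a candidate tree. The words of $\W_n$ are nodes of the largest acceptable tree, so the next proposition covers both variants.

\begin{prop}\label{prop:var}
\begin{enumerate}
\item[(i)] If the whole past is observed and $d=\infty$, then \eqref{eq:main} holds with $n^3$ in place of $k$, and \eqref{eq:gl} remains true.
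\item[(ii)] For $d\le n$ we have $\P(\hat T\npreceq T_0)\le k\,[e(2\delta\log n+3)]^{m^2}e^{-\delta}$, and hence
\[
\P(\hat T\npreceq T_0)\le 2e\,(\delta\log n+m^2)\,k\,e^{-\delta/m^2}.
\]
\end{enumerate}
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Reduction to one node}

\begin{lemma}\label{lem:node}
Each internal node of $\hat T$ is a suffix of a word $w\in\W_n$ with $\Delta_n(w)\ge\delta$. If $\hat T\npreceq T_0$, then some sufficient word $w\in\W_n$ has $\Delta_n(w)\ge\delta$.
\end{lemma}

\begin{proof}
For $\hat T_C$ the first claim is the definition. Given an internal node $s$ of $\hat T_{PML}$, take a longest internal node $w\succeq s$. Its $c$ observed children are all leaves. Replacing them by $w$ gives a smaller acceptable tree, which therefore has a strictly smaller value of \eqref{eq:pml}. This says that $\Delta_n(w)>(c-1)\delta$. The case $c=1$ is impossible, as then $\Delta_n(w)=0$. So $\Delta_n(w)>\delta$.

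Now suppose that a leaf $v$ of $\hat T$ is not a suffix of any leaf of $T_0$. Some past ends with $v$, and this past has a suffix $s\in T_0$. Since $v\npreceq s$, we have $s\prec v$. Hence $s$ is a sufficient word and an internal node of $\hat T$. The word $w\succeq s$ given by the first claim is then sufficient.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:main}

List the words of $\W_n$ in order of appearance: at step $t=1,\dots,n$, append those suffixes of $\past{t-1}$ of length less than $d$ that are not yet listed, shortest first. The list after step $t$ is $\F_{t-1}$-measurable, and the final list has at most $k$ entries.

Fix a rank $j\le k$ and a stochastic matrix $q=(q(a|b))_{a,b\in A}$. If after step $t$ the list has a $j$-th entry $w$, this word is sufficient, and $\past{t-1}$ ends with $bw$ for some $b\in A$, put
\[
R_t=\frac{q(X_t|b)}{p(X_t|w)} .
\]
Otherwise put $R_t=1$. The past $\past{t-1}$ determines which case applies, and in the first case it determines $w$ and $b$. By \eqref{eq:suff}, $\E[R_t\mid\F_{t-1}]$ is therefore equal either to $\sum_{a:\,p(a|w)>0}q(a|b)$ or to $1$. So the product $L_{j,q}=R_1\cdots R_n$ has expectation at most $1$, and Markov's inequality gives
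\begin{equation}\label{eq:markov}
\P(L_{j,q}\ge e^{\delta})\le e^{-\delta}.
\end{equation}
A word is listed as soon as it is a suffix of the past, so the product misses none of its occurrences. Thus, whenever the $j$-th entry of the final list is a sufficient word $w$,
\begin{equation}\label{eq:L}
\log L_{j,q}=\sum_{a,b}N_n(bw,a)\log\frac{q(a|b)}{p(a|w)} .
\end{equation}

Let $\mathcal Q$ be the set of matrices obtained by normalizing the rows of a table in $\{0,\dots,n\}^{A\times A}$, a zero row being made uniform. This set is not random, and $|\mathcal Q|\le(n+1)^{m^2}$. If $\hat T\npreceq T_0$, let $w$ be the sufficient word of Lemma~\ref{lem:node} and let $j$ be its rank. The matrix $q(a|b)=\ph(a|bw)$ belongs to $\mathcal Q$, and \eqref{eq:L} becomes
\begin{equation}\label{eq:large}
\log L_{j,q}=\Delta_n(w)+N_n(w)\,D\bigl(\ph(\cdot|w);p(\cdot|w)\bigr)\ge\delta .
\end{equation}
The event $\{\hat T\npreceq T_0\}$ is therefore covered by the events in \eqref{eq:markov}, with $j\le k$ and $q\in\mathcal Q$. The union bound gives \eqref{eq:main}.

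Finally, take $k=n^2$. Since $x\le x^{1/m^2}$ for $0\le x\le1$, and $m^2\ge4$,
\[
\P(\hat T\npreceq T_0)\le k^{1/m^2}(n+1)\,e^{-\delta/m^2}\le 2n^2e^{-\delta/m^2}.
\]
As $2\le e(\delta\log n+m^2)$, this proves \eqref{eq:gl}. \qed

\section{Discussion}\label{sec:disc}

The probabilistic part of the proof uses the process only through \eqref{eq:suff}. The number of visits to a word, which is the reason for peeling in \cite{gl}, needs no separate treatment: a likelihood ratio has mean at most one however many of its factors are active.

Keeping the statistic in one piece also improves the exponent. With $\delta=c\log n$, the bound \eqref{eq:main} is summable in $n$ for $c>m^2+3$, whereas \eqref{eq:gl} requires $c>3m^2$. Neither bound reaches the BIC value $c=(m-1)/2$. We have bypassed the deviation inequalities of \cite{gl} rather than reproved them, and they keep their interest in other problems \cite{garivier}.

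\section*{Appendix A: Unrestricted depth and small candidate trees}
\renewcommand{\thesection}{A}\setcounter{equation}{0}

Both parts of Proposition~\ref{prop:var} reuse Section~\ref{sec:main}. The first changes the list of words, and the second changes the set of matrices.

\begin{proof}[Proof of Proposition~\ref{prop:var}(i)]
Acceptable trees have at most $n$ leaves, and Lemma~\ref{lem:node} holds unchanged. If $\Delta_n(w)>0$, then $w$ has two observed children. It is thus the longest common suffix of two pasts $\past{s-1}$ and $\past{t-1}$ with $1\le s<t\le n$.

Let $\lambda_r\le\infty$ be the length of the longest common suffix of $\past{0}$ and $\past{-r}$. If $|w|\ge t-1$, deleting the last $t-1$ symbols of both pasts shows that $|w|=t-1+\lambda_{t-s}$. In every case $|w|$ belongs to
\[
\Lambda=\{0,\dots,n-1\}\cup\{t-1+\lambda_{t-s}:1\le s<t\le n\}.
\]
This set is $\F_0$-measurable and has at most $n^2$ elements. In Section~\ref{sec:main}, list only the words whose length is in $\Lambda$. The list after step $t$ is still $\F_{t-1}$-measurable, and the final list has at most $n^3$ entries. So \eqref{eq:main} holds with $k=n^3$. The last step of the proof is unaffected, because $n^{3/4}(n+1)\le2n^2$.
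\end{proof}

For (ii) we round the empirical probabilities on a geometric grid. This is the analogue, in the parameter space, of the peeling in \cite{gl}.

\begin{proof}[Proof of Proposition~\ref{prop:var}(ii)]
For $n=1$ every $\Delta_n(w)$ vanishes, so assume $n\ge2$. Set
\[
\theta=e^{-m^2/(2\delta)},\qquad J=\lceil 2\delta m^{-2}\log(2n)\rceil,\qquad
G=\{0,\pm\theta,\dots,\pm\theta^J\}.
\]
Then $\theta^J\le1/(2n)$ and $|G|\le2\delta\log n+3$.

Let $y\in(0,1]$ and $x\in\{0\}\cup[1/n,1]$. The function $g_{x,y}(z)=x\log(z/y)-z+y$ is concave, vanishes at $y$ and is maximal at $x$. We claim that some $z$ between $x$ and $y$ satisfies
\begin{equation}\label{eq:round}
z-y\in G\qquad\text{and}\qquad g_{x,y}(z)\ge\theta\,g_{x,y}(x)-\frac1{2n}.
\end{equation}
If $|x-y|\ge1/(2n)$, choose $z-y=\lambda(x-y)\in G$ with $\lambda\in[\theta,1]$ and use concavity. Otherwise take $z=y$. In this case $|x-y|\le y$, so $\log u\le u-1$ gives $g_{x,y}(x)\le(x-y)^2/y<1/(2n)$. This proves the claim.

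Inequality \eqref{eq:markov} and identity \eqref{eq:L} remain valid if $q$ depends on the $j$-th word $w$, since $w$ is known whenever $q$ is used. For $r\in G^{A\times A}$, let $q_r(\cdot|b)$ be proportional to $(p(a|w)+r_{ba})_{a\in A}$ if this vector is non-negative and non-zero, and uniform otherwise.

Suppose $\hat T\npreceq T_0$, and let $w$, of rank $j$, be the word of Lemma~\ref{lem:node}. For each observed child $bw$ and each $a$ with $y_a=p(a|w)>0$, apply \eqref{eq:round} to $x_a=\ph(a|bw)$ and $y_a$. This gives a number $z_a$, and we set $r_{ba}=z_a-y_a$. All other entries of $r$ are set to zero. Since $\log\sum_az_a\le\sum_a(z_a-y_a)$,
\[
\sum_ax_a\log\frac{q_r(a|b)}{y_a}\;\ge\;\sum_ag_{x_a,y_a}(z_a)\;\ge\;\theta\sum_ax_a\log\frac{x_a}{y_a}-\frac m{2n}.
\]
Multiply by $N_n(bw)$ and sum over $b$. By \eqref{eq:L} and \eqref{eq:large},
\[
\log L_{j,q_r}\ge\theta\delta-m/2\ge\delta-m^2 .
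\]
Markov's inequality and a union bound over $(j,r)$ give $\P(\hat T\npreceq T_0)\le k|G|^{m^2}e^{m^2-\delta}$. This is the first inequality of (ii), and the second follows by taking the $m^2$-th root.
\end{proof}

\section*{Appendix B: Consistency and under-estimation}
\renewcommand{\thesection}{B}\setcounter{equation}{0}

Write $T|_K$ for the tree $T$ truncated at depth $K$. The strong consistency theorem of \cite{gl} follows from the preceding results, without its mixing and non-nullness hypotheses.

\begin{prop}
Let the process be ergodic, and fix $K$ and $d$. Assume that each internal node $w$ of $T_0|_K$ has an extension $v\succ w$ with $|v|\le d$, $p(v)>0$ and $p(\cdot|v)\ne p(\cdot|w)$. Let $\delta=\delta_n\to\infty$ satisfy $\delta_n/n\to0$ and $\sum_n\delta_n(\log n)e^{-\delta_n/m^2}<\infty$. Then almost surely $\hat T|_K=T_0|_K$ for all large $n$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:var}(ii) with $k=m^d$ and the Borel--Cantelli lemma, $\hat T\preceq T_0$ eventually. Take $w$ and $v$ as in the statement. If $w$ is a leaf of $\hat T_{PML}$, replacing it by its observed extensions of length $|v|$ increases \eqref{eq:pml} by at least
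\[
N_n(v)\,D\bigl(\ph(\cdot|v);\ph(\cdot|w)\bigr)-m^d\delta_n .
\]
By the ergodic theorem, this quantity is eventually positive and all leaves of $T_0|_K$ are eventually observed. From then on no internal node of $T_0|_K$ is a leaf of $\hat T_{PML}$, so $T_0|_K\preceq\hat T_{PML}$. Lemma~\ref{lem:node} gives $\hat T_{PML}\preceq\hat T_C$. Hence $T_0|_K\preceq\hat T\preceq T_0$, and it remains to truncate at depth $K$.
\end{proof}

We do not reprove the exponential under-estimation bound of \cite{gl}, because the rate printed in the arXiv version cannot hold. For $K=d=1$ that rate is $\epsilon^2p_{\min}^2/32$, where $0<\epsilon\le\max_{a,b}|p(a|b)-p(a)|$ and $p_{\min}$ is the least positive $p(a|b)$.

Take $A=\{-1,1\}$ and $0<\eta\le1/6$. Let $X_t$ copy $X_{t-4}$ with probability $1-2\eta$, copy $X_{t-1}$ with probability $\eta$, and be a fresh fair sign otherwise. This chain has order four and positive transitions, so it meets the hypotheses of \cite{gl}. Its correlations satisfy
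\[
\rho_1=(1-2\eta)\rho_3+\eta,\qquad\rho_2=(1-2\eta)\rho_2+\eta\rho_1,\qquad\rho_3=(1-2\eta)\rho_1+\eta\rho_2,
\]
which gives $\rho_1=2/(7-6\eta)$. As $p(a|b)=(1+ab\rho_1)/2$, we may take $\epsilon=1/7$, and $p_{\min}\ge1/3$. The printed rate is therefore at least $1/14112$ for every such $\eta$.

However, the sample repeats the pattern $(1,1,-1,-1)$ with probability at least $c_\eta(1-2\eta)^n$, where $c_\eta>0$. When $4$ divides $n$, the statistic $\Delta_n$ then vanishes at the root, so $\hat T$ is reduced to the root while $T_0|_1=A$. For $\eta=10^{-5}$ this contradicts the printed rate. A correct exponent has to involve the mixing coefficients, as the one in \cite{galves} does.

\begin{thebibliography}{10}

\bibitem{amv}
S.~I. Amoukou, S.~Mishra and M.~Veloso.
Correcting split selection in online decision trees via anytime-valid inference.
arXiv:2605.31239, 2026.

\bibitem{bw}
P.~B\"uhlmann and A.~J. Wyner.
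Variable length Markov chains.
\emph{Ann. Statist.}, 27:480--513, 1999.

\bibitem{ct}
I.~Csisz\'ar and Z.~Talata.
Context tree estimation for not necessarily finite memory processes, via BIC and MDL.
\emph{IEEE Trans. Inform. Theory}, 52(3):1007--1016, 2006.

\bibitem{fln}
L.~Finesso, C.-C. Liu and P.~Narayan.
The optimal error exponent for Markov order estimation.
\emph{IEEE Trans. Inform. Theory}, 42(5):1488--1497, 1996.

\bibitem{galves}
A.~Galves and F.~Leonardi.
Exponential inequalities for empirical unbounded context trees.
\emph{Progress in Probability}, 60:257--270, Birkh\"auser, 2008.

\bibitem{garivier}
A.~Garivier.
Informational confidence bounds for self-normalized averages and applications.
arXiv:1309.3376, 2013.

\bibitem{gl}
A.~Garivier and F.~Leonardi.
Context tree selection: a unifying view.
arXiv:1011.2424, 2010.

\bibitem{leonardi}
F.~Leonardi.
Some upper bounds for the rate of convergence of penalized likelihood context tree estimators.
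\emph{Braz. J. Probab. Stat.}, 24(2):321--336, 2010.

\bibitem{rissanen}
J.~Rissanen.
A universal data compression system.
\emph{IEEE Trans. Inform. Theory}, 29(5):656--664, 1983.

\bibitem{wrf}
M.~J. Weinberger, J.~Rissanen and M.~Feder.
A universal finite memory source.
\emph{IEEE Trans. Inform. Theory}, 41(3):643--652, 1995.

\end{thebibliography}
\end{document}
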